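\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Periodic packings of a consecutive pattern\\ need not form moment sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the conjecture of Blitvi\'c, Kammoun and Steingr\'imsson that the
permutations with regularly spaced occurrences of a consecutive pattern are
counted by a moment sequence. It remains false if any finite number of terms
may be discarded.
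\end{abstract}

\section{Introduction}

Some four years ago, Blitvi\'c, Kammoun and Steingr\'imsson \cite{BKS23}
proposed a large new family of combinatorial moment sequences. Fix integers
$1\le m<k$ and a pattern $\pi\in\Sym_k$, and put $h=k-m$. A permutation
$\sigma$ of length $m+jh$ is a \defn{packing} of $j$ copies of $\pi$ with
\defn{overlap} $m$ if each of the $j$ \defn{windows}
\begin{equation}
  \sigma_{ih+1}\,\sigma_{ih+2}\cdots\sigma_{ih+k}\qquad(0\le i<j)
\end{equation}
is order-isomorphic to $\pi$. Further occurrences of $\pi$ are allowed. We write
$N_\pi^m(j)$ for the number of packings. These are refined cluster numbers in
the sense of \cite{DE18}, and they count the linear extensions of the poset
generated by the total orders on the windows \cite{EN12,BKS26a}. For instance,
$N_{1324}^2(j)$ is the $j$th Catalan number. We call $\pi$
\defn{$m$-overlapping} if its first $m$ letters are order-isomorphic to its last
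$m$ letters. In that case packings exist for every $j$, since they can be built
one window at a time; otherwise there are none for $j\ge2$.

On the basis of numerical evidence it was conjectured in \cite{BKS23} that the
numbers $N_\pi^m(j)$ are moments. The recent paper \cite{BKS26a} conjectures
that, ``with minor modifications'', all of these sequences are moments of
probability measures on the real line. It also gives a recursive formula for
$m\le k/2$, and integral and matrix representations for some classes with
$m=1,2$. The moment problem is pursued further in \cite{BKS26b}.

A real sequence is a \defn{Hamburger} (resp.\ \defn{Stieltjes})
\defn{moment sequence} if it consists of the moments of a positive measure on
$\R$ (resp.\ on $[0,\infty)$). So that nothing depends on conventions for the
first terms, we consider the following weak form of the conjecture.

\begin{conjecture}[Packing conjecture, weak form]\label{conj}
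For every $m$-overlapping pattern $\pi$ there is an $s\ge1$ such that
$\bigl(N_\pi^m(s+j)\bigr)_{j\ge0}$ is a Hamburger moment sequence.
\end{conjecture}

Deleting the first two terms of a Hamburger moment sequence leaves another one.
So Conjecture~\ref{conj} is implied by every version in which finitely many terms
are altered, removed or prepended, or in which the $j$th term is multiplied by
$c\gamma^j$ with $c,\gamma>0$. (We make no claim about modifications of other
kinds.) We shall show that it is false, both for $m<k/2$ and for $m>k/2$. We know
of no earlier counterexample to it.

\subsection{Hankel minors and production matrices}

The Hankel matrix of a Hamburger moment sequence is positive semidefinite. Our
first theorem says that this can fail already at order $3$, along every
arithmetic progression.

\begin{theorem}[Packings with small overlap]\label{thm.small}
Suppose that $(k,m)=(14,5)$, or that $m\ge6$ and $k\ge2m+4$. Then there is an
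$m$-overlapping pattern $\pi\in\Sym_k$ such that
\begin{equation}\label{eq.neg}
  \det\Bigl(N_\pi^m\bigl(s+(i+j)q\bigr)\Bigr)_{0\le i,j\le2}\;<\;0
  \qquad\text{for all } s\ge3 \text{ and } q\ge1 .
\end{equation}
In particular, Conjecture~\ref{conj} is false.
\end{theorem}

The proof uses production matrices \cite{DFR05}. If a row-finite matrix $P$ is
totally positive, meaning that all its minors are nonnegative, then so is the
Hankel matrix of the sequence $(P^n)_{00}$ \cite[Theorem~9.7]{PSZ23}. Deb and
Sokal \cite{DS23} applied this to the Schett polynomials. They found the matrix
$P$ by letting a differential operator act on a family of generating functions
whose span it preserves. We do the same with an integral operator, and we too
obtain a totally positive $P$. Our sequence, however, has the form
$\bff P^n\bfg$ with a row vector $\bff$ and a column vector $\bfg$ that record
the two ends of the packing. Its Hankel matrix therefore factors as
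\begin{equation}\label{eq.factor}
  \bigl(\bff P^{i+j}\bfg\bigr)_{0\le i,j\le2}\;=\;\mathcal{O}\,\widetilde{\mathcal{O}},
  \qquad
  \mathcal{O}=\begin{pmatrix}\bff\\ \bff P\\ \bff P^2\end{pmatrix},
  \qquad
  \widetilde{\mathcal{O}}=\bigl(\bfg,\;P\bfg,\;P^2\bfg\bigr).
\end{equation}
We choose the pattern so that the two output matrices $\mathcal{O}$ and
$\widetilde{\mathcal{O}}$ have determinants of opposite signs. The pattern is
\begin{equation}\label{eq.rho}
  \rho\;=\;(1,5,7,9,11,\;2,3,4,13,\;6,8,10,12,14)\;\in\;\Sym_{14}.
\end{equation}

\begin{proposition}[Production matrix for the pattern $\rho$]\label{prop.prodmat}
For $j\ge3$ we have $N_\rho^5(j)=16\,\bff P^{j-3}\bfg$, where
\begin{equation}\label{eq.P}
  \bff=(15,7,0),\qquad
  P=\begin{pmatrix}120&64&14\\232&134&34\\400&246&69\end{pmatrix},\qquad
  \bfg=\begin{pmatrix}12\\17\\22\end{pmatrix}.
\end{equation}
\end{proposition}

The sequence begins $1,\,32,\,4784,\,1331360,\,407069504$.

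\begin{proposition}[Signs of the factors]\label{prop.signs}
\leavevmode
\begin{itemize}
\item[(a)] The matrix $P$ is totally positive and has three distinct positive
eigenvalues.
\item[(b)] We have $\det\mathcal{O}<0<\det\widetilde{\mathcal{O}}$.
\end{itemize}
\end{proposition}

To pass to other values of $k$ and $m$ we add letters that do not affect the
count.

\begin{proposition}[Padding]\label{prop.padding}
Let $\tau\in\Sym_{k_0}$ and $1\le m_0<k_0$. Suppose that in every packing of
$\tau$ with overlap $m_0$ the largest letter lies in the last window. Let
$m_0<m<k$, and let $R$ be a set of residues modulo $k-m$ that contains exactly
$k_0$ of the integers $1,\dots,k$ and exactly $m_0$ of the integers $1,\dots,m$.
Define $\pi\in\Sym_k$ by writing $\tau$ in the positions belonging to $R$, and
$k,k-1,\dots,k_0+1$ from left to right in the other positions. Then
$N_\pi^m(j)=N_\tau^{m_0}(j)$ for all $j\ge1$.
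\end{proposition}

These three propositions yield Theorem~\ref{thm.small}, as we show at the end of
Section~\ref{sec.small}.

\subsection{Large overlaps and an integral representation}

When $m>k/2$ we can say exactly for which pairs $(k,m)$ the conjecture holds.

\begin{theorem}[Packings with large overlap]\label{thm.large}
Let $k/2<m<k$.
\begin{itemize}
\item[(a)] If $k-m\le2$, then for every $m$-overlapping $\pi\in\Sym_k$ the
sequence $(N_\pi^m(j))_{j\ge1}$ is a Stieltjes moment sequence.
\item[(b)] If $k-m\ge3$, then there is an $m$-overlapping $\pi\in\Sym_k$ such
that $(N_\pi^m(s+j))_{j\ge0}$ is not a Hamburger moment sequence for any
$s\ge1$.
\end{itemize}
\end{theorem}

Part (a) is elementary and is included to show that (b) is sharp. For (b) we use
the patterns $\theta_k\in\Sym_k$, $k\ge7$, defined as follows. The positions
congruent to $2$ modulo $3$ carry the smallest letters, those congruent to $1$
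carry the middle letters, and those congruent to $0$ carry the largest letters.
Each of the three classes is increasing. The shortest of these patterns is
$\theta_7=3164275$, whose packings with overlap $4$ are counted by
$1,4,25,221,2461,\dots$.

Put $B=\lceil k/3\rceil\ge3$ and define
\begin{equation}\label{eq.psi}
  w(n)\;=\;\frac{n}{(B-2)!}\prod_{i=B-1}^{2B-5}(n+i),\qquad
  \psi(z)\;=\;\sum_{n=0}^\infty w(n)\,z^n ,
\end{equation}
the product being empty when $B=3$. Since $w$ is a nonzero polynomial with
$w(0)=0$, the function $\psi$ is a nonzero real rational function whose only pole
is at $z=1$, and
\begin{equation}\label{eq.psi.props}
  \psi(0)=0,\qquad \psi(z)=O(1/z)\quad\text{as } z\to\infty .
\end{equation}
Let $z_r=\frac13+iy_r$ for $r=1,2,3$, where the $y_r$ are real and
$y_1+y_2+y_3=0$. Then
\begin{equation}\label{eq.halfplane}
  \Re(z_1z_2z_3)\;=\;\tfrac1{27}+\tfrac16\,(y_1^2+y_2^2+y_3^2)\;\ge\;\tfrac1{27}.
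\end{equation}
Using the principal branch of the power, we set
\begin{equation}\label{eq.Phi}
  D=\det\begin{pmatrix}1&z_1&\psi(z_1)\\1&z_2&\psi(z_2)\\1&z_3&\psi(z_3)\end{pmatrix},
  \qquad
  \Phi(s)\;=\;-\frac1{24\pi^2}\iint_{\R^2}\frac{D^2}{(z_1z_2z_3)^{s+3}}\;dy_1\,dy_2 .
\end{equation}

\begin{proposition}[Integral representation]\label{prop.integral}
For every integer $\ell\ge1$ we have
$N_{\theta_k}^{k-3}(\ell+B-1)=\Phi(\ell)$.
\end{proposition}

\begin{proposition}[Sign of the interpolating function]\label{prop.pole}
\leavevmode
\begin{itemize}
\item[(a)] The integral \eqref{eq.Phi} converges absolutely for real $s>-3/2$,
and
\begin{equation}\label{eq.residue}
  \lim_{s\downarrow-3/2}\,(2s+3)\,\Phi(s)
  \;=\;-\frac{2}{\pi^2}\int_0^\infty q^{-3/2}\,\psi(-q)^2\,dq\;<\;0 .
\end{equation}
\item[(b)] If $(\Phi(\ell+n))_{n\ge0}$ is a Hamburger moment sequence for some
integer $\ell\ge1$, then $\Phi(s)\ge0$ for $-3/2<s<-1$.
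\end{itemize}
\end{proposition}

Together, Propositions~\ref{prop.integral} and~\ref{prop.pole} show that no tail
of $(N_{\theta_k}^{k-3}(j))_{j\ge1}$ is a Hamburger moment sequence. Padding then
gives Theorem~\ref{thm.large}(b).

\section{Proof of Propositions~\ref{prop.prodmat}, \ref{prop.signs}
and~\ref{prop.padding}}\label{sec.small}

We begin with a form of the volume formula for order polytopes \cite{Stanley86}.
Let $\mathcal{Q}$ be a finite poset with a least element $\hat0$ and a greatest
element $\hat1$. Then its number of linear extensions is
\begin{equation}\label{eq.volume}
  \int e^{-\xi(\hat1)}\,d\xi ,
\end{equation}
the integral being over the order-preserving maps $\xi\colon\mathcal{Q}\to\R$
with $\xi(\hat0)=0$. Indeed, on the region belonging to one linear extension we
can take the successive gaps as coordinates, and each gap contributes
$\int_0^\infty e^{-x}dx=1$. Integral operators have been used to count
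consecutive patterns since \cite{EKP11}.

\begin{proof}[Proof of Proposition~\ref{prop.prodmat}]
Name the positions of the $n$th window, from left to right,
\[
  a_n,\,b_n,\,c_n,\,d_n,\,e_n,\quad u_n^1,\,u_n^2,\,u_n^3,\,v_n,\quad
  a_{n+1},\,b_{n+1},\,c_{n+1},\,d_{n+1},\,e_{n+1}.
\]
By \eqref{eq.rho}, $N_\rho^5(j)$ counts the linear extensions of the poset
generated by the chains
\begin{equation}\label{eq.window}
  a_n<u_n^1<u_n^2<u_n^3<b_n<a_{n+1}<c_n<b_{n+1}<d_n<c_{n+1}<e_n<d_{n+1}<v_n<e_{n+1}
\end{equation}
for $1\le n\le j$. Every element is comparable with $b_2$ and with $d_j$. Below
$b_2$, the only freedom is the place of $c_1$ among $u_2^1,u_2^2,u_2^3$, which
gives a factor $4$. Above $d_j$, the only freedom is the order of $v_{j-1}$ and
$c_{j+1}$, which gives a factor $2$.

The interval from $b_2$ to $d_j$ contains the chain
\[
  b_2<d_1<c_2<b_3<d_2<c_3<\cdots<b_{j+1}<d_j .
\]
Its other elements, with their defining relations, are the following, for
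$1\le n\le j-1$:
\begin{itemize}
\item $a_{n+2}$, with $b_{n+1}<a_{n+2}<c_{n+1}$; and, when $n\le j-2$, three
elements with $a_{n+2}<u_{n+2}^1<u_{n+2}^2<u_{n+2}^3<b_{n+2}$;
\item $e_n$, with $c_{n+1}<e_n<d_{n+1}$; and, when $n\ge2$, an element with
$d_n<v_{n-1}<e_n$.
\end{itemize}
We apply \eqref{eq.volume} to this interval. As coordinates along the chain we
take
\[
  x_n=\xi(d_n)-\xi(b_{n+1}),\qquad
  t_n=\xi(c_{n+1})-\xi(d_n),\qquad
  s_n=\xi(b_{n+2})-\xi(c_{n+1}).
\]
Fix $n$, and write $x,t,s,x'$ for $x_n,t_n,s_n,x_{n+1}$. Integrating out the
elements in the first item gives a factor
\begin{equation}\label{eq.A}
  A\;=\;\frac{(x+t+s)^4-s^4}{4!}\quad\text{if } n\le j-2,
  \qquad\text{and}\qquad x+t\quad\text{if } n=j-1 .
\end{equation}
Integrating out those in the second item gives a factor
\begin{equation}\label{eq.E}
  E\;=\;\frac{(t+s+x')^2-t^2}{2}\quad\text{if } n\ge2,
  \qquad\text{and}\qquad s+x'\quad\text{if } n=1 .
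\end{equation}
Hence $N_\rho^5(j)$ is $8$ times the integral of the product of all these factors
against $\exp\bigl(-\sum x_n-\sum t_n-\sum s_n\bigr)$, with every variable ranging
over $(0,\infty)$.

We do the integrations from left to right. Let $\phi_i(x)=x^i/i!$, and for a
polynomial $F(s,t)$ put
\[
  \langle F\rangle_i\;=\;\iiint e^{-x-t-s}\,\phi_i(x)\,A\,F(s,t)\;dx\,dt\,ds .
\]
Integrating first over the simplex on which $x+t+s$ is constant, we find
\begin{equation}\label{eq.bracket}
  \bigl\langle\phi_\alpha(s)\,\phi_\beta(t)\bigr\rangle_i
  \;=\;\binom{i+\alpha+\beta+6}{4}-\binom{\alpha+4}{4}.
\end{equation}
Since
\[
  E\;=\;\bigl(\tfrac12s^2+st\bigr)\,\phi_0(x')+(s+t)\,\phi_1(x')+\phi_2(x'),
\]
each of the steps $n=2,\dots,j-2$ maps the span of $\phi_0,\phi_1,\phi_2$ into
itself. It sends $\phi_i$ to $\sum_l P_{il}\,\phi_l$, where
\[
  (P_{i0},P_{i1},P_{i2})
  \;=\;\bigl(\langle\tfrac12s^2+st\rangle_i,\;\langle s+t\rangle_i,\;\langle1\rangle_i\bigr).
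\]
By \eqref{eq.bracket} this row equals
\[
  \Bigl(2\tbinom{i+8}{4}-20,\;\;2\tbinom{i+7}{4}-6,\;\;\tbinom{i+6}{4}-1\Bigr),
\]
which is row $i$ of the matrix in \eqref{eq.P}. The step $n=1$ starts from
$\phi_0$ and produces the coefficient vector
$(\langle s\rangle_0,\langle1\rangle_0,0)=(30,14,0)=2\bff$. In the last step
$n=j-1$ we also integrate over $x'$. As $\iint e^{-s-x'}E\,ds\,dx'=3+2t$, this step
sends $\phi_i$ to
\[
  \iint e^{-x-t}\,\phi_i(x)\,(x+t)(3+2t)\,dx\,dt\;=\;5i+12 ,
\]
which is entry $i$ of $\bfg$. Thus $N_\rho^5(j)=8\cdot2\,\bff P^{j-3}\bfg$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.signs}]
(a) The matrix of $2\times2$ minors of $P$, and the determinant of $P$, are
\[
  \begin{pmatrix}1232&832&300\\3920&2680&972\\3472&2408&882\end{pmatrix},
  \qquad \det P=336 .
\]
The characteristic polynomial is therefore
$\lambda^3-323\lambda^2+4794\lambda-336$. Its signs at $\lambda=0,1,100,323$ are
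$-,+,-,+$.

(b) Multiplying out, we obtain
\[
  \mathcal{O}=\begin{pmatrix}15&7&0\\3424&1898&448\\1030416&583676&143380\end{pmatrix},
  \qquad
  \widetilde{\mathcal{O}}=\begin{pmatrix}12&2836&859160\\17&5810&1793492\\22&10500&3288160\end{pmatrix}.
\]
Their determinants are $-45421384$ and $183534944$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.padding}]
Let $\sigma$ be a packing of $j$ copies of $\pi$. Call a position, or its letter,
\emph{old} if the position belongs to $R$, and \emph{new} otherwise. Each window
has $k_0$ old positions. Two successive windows share $m_0$ old positions and at
least one new position. So the old letters are order-isomorphic to a packing of
$j$ copies of $\tau$, and the new letters decrease along the whole of $\sigma$.
The smallest new letter and the largest old letter both lie in the last window,
so every new letter exceeds every old letter. Hence $\sigma$ is determined by the
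packing of $\tau$. Conversely, every packing of $\tau$ gives a packing of $\pi$ in
this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.small}]
By Propositions~\ref{prop.prodmat} and~\ref{prop.signs}(a), we have
$N_\rho^5(j)=\sum_{r=1}^3w_r\lambda_r^j$ for $j\ge3$, with real $w_r$ and distinct
$\lambda_r>0$. For $\pi=\rho$ the determinant in \eqref{eq.neg} is thus
\[
  w_1w_2w_3\,(\lambda_1\lambda_2\lambda_3)^s\prod_{r<r'}(\lambda_r^q-\lambda_{r'}^q)^2 ,
\]
whose sign does not depend on $s$ or $q$. At $(s,q)=(3,1)$ it equals
$16^3\det\mathcal{O}\det\widetilde{\mathcal{O}}$ by \eqref{eq.factor}, and this is
negative by Proposition~\ref{prop.signs}(b). This settles the case
$(k,m)=(14,5)$.

Now let $m\ge6$ and $k-m\ge m+4$. By \eqref{eq.window}, the largest letter of a
packing of $\rho$ is in position $e_{j+1}$. So we can apply
Proposition~\ref{prop.padding} with $\tau=\rho$, $m_0=5$ and
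$R=\{1,\dots,5\}\cup\{m+1,\dots,m+4\}$. The resulting pattern is $m$-overlapping
because $N_\pi^m(2)>0$.
\end{proof}

\section{Proof of Propositions~\ref{prop.integral} and~\ref{prop.pole}}

\begin{proof}[Proof of Proposition~\ref{prop.integral}]
Each residue class modulo $3$ meets a window of $\theta_k$ at least twice. So in a
packing of $j$ copies, each class carries an increasing sequence. Call these
sequences $a,b,c$, from the lowest class to the highest. The remaining conditions
say that in each window the last $a$ is smaller than the first $b$, and the last
$b$ is smaller than the first $c$.

All but the last $j$ terms of $a$ are forced to be the smallest letters of the
packing, and all but the first $j$ terms of $c$ are forced to be the largest. We
delete these terms and renumber. What is left is to count the orderings of three
chains $a_1<\dots<a_j$, $\;b_1<\dots<b_{j+B-1}$ and $c_1<\dots<c_j$ in which
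\begin{equation}\label{eq.chains}
  a_n<b_n\quad\text{and}\quad b_{n+B-1}<c_n\qquad(1\le n\le j).
\end{equation}

Let $j=\ell+B-1$. Cut such an ordering just after $b_{B-1}$ and just before
$b_{j+1}$. The first piece contains no $c$, and it contains $B-1+\alpha$ terms of
$a$ for some $0\le\alpha\le\ell$. By the ballot formula, the number of
possibilities for it is
\[
  \frac{\alpha+2}{B+\alpha}\binom{2B-3+\alpha}{B-2}\;=\;w(\alpha+2).
\]
Symmetrically, the last piece contains no $a$, and it contains $B-1+\alpha'$ terms
of $c$ for some $0\le\alpha'\le\ell$; there are $w(\alpha'+2)$ possibilities for
it. In the middle piece, \eqref{eq.chains} says that the running counts satisfy
$\#a-(B-1)\ge\#b-(B-1)\ge\#c$. So the middle piece is a standard Young tableau of
skew shape $(\ell,\ell,\ell-\alpha')/(\alpha)$. Writing $f^{\lambda/\mu}$ for the
number of standard tableaux of shape $\lambda/\mu$, we get
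\begin{equation}\label{eq.sum}
  N_{\theta_k}^{k-3}(\ell+B-1)
  \;=\;\sum_{\alpha,\alpha'=0}^{\ell}w(\alpha+2)\,w(\alpha'+2)\,
       f^{(\ell,\ell,\ell-\alpha')/(\alpha)} .
\end{equation}

We now evaluate $\Phi(\ell)$. Let $F$ be a rational function that is $O(z^{-2})$
at infinity and has no poles except at $0$ and $1$. Put
\[
  \check F(t)\;=\;\frac1{2\pi}\int_\R e^{tz}F(z)\,dy\qquad(z=\tfrac13+iy).
\]
This is the residue of $e^{tz}F(z)$ at $0$ when $t>0$, and minus its residue at
$1$ when $t<0$. In particular $e^{-t/3}\check F(t)$ is bounded and integrable. For
three such functions, Fourier inversion gives
\begin{equation}\label{eq.fourier}
  \frac1{4\pi^2}\iint F_1(z_1)F_2(z_2)F_3(z_3)\,dy_1\,dy_2
  \;=\;\int_\R e^{-t}\,\check F_1(t)\check F_2(t)\check F_3(t)\,dt .
\end{equation}
Set $(\psi_0,\psi_1,\psi_2)=(1,z,\psi)$ and $F_{ab}=z^{-\ell-3}\psi_a\psi_b$. Since
$\ell\ge1$, each $F_{ab}$ is of the above type. We expand the two factors $D$ in
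\eqref{eq.Phi} over permutations, as in Andr\'eief's identity, and apply
\eqref{eq.fourier}. This gives
\begin{equation}\label{eq.andreief}
  \Phi(\ell)\;=\;-\int_\R e^{-t}\,\det\bigl(\check F_{ab}(t)\bigr)_{0\le a,b\le2}\,dt .
\end{equation}

For $t<0$ the four entries with $a,b\le1$ vanish, so the determinant is zero. For
$t>0$ we have $\check F_{ab}(t)=[z^{\ell+2}]\,e^{tz}\psi_a\psi_b$. The determinant
is unchanged if we subtract $w(1)\psi_1$ from $\psi_2$, which replaces $\psi_2$ by
$\sum_{\alpha\ge0}w(\alpha+2)z^{\alpha+2}$. By linearity in the last row and the
last column, the determinant equals
\[
  \sum_{\alpha,\alpha'\ge0}w(\alpha+2)\,w(\alpha'+2)\;t^{3\ell-\alpha-\alpha'}\,
  \det\left(\frac1{(\ell+2-p'_a-p_b)!}\right)_{0\le a,b\le2}.
\]
Here $p=(0,1,\alpha+2)$, $p'=(0,1,\alpha'+2)$, and $1/n!=0$ for $n<0$. The terms
with $\alpha>\ell$ or $\alpha'>\ell$ vanish. For the others we use Aitken's formula
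\cite[Corollary~7.16.3]{EC2},
\[
  f^{\lambda/\mu}\;=\;|\lambda/\mu|!\;\det\bigl(1/(\lambda_a-\mu_b-a+b)!\bigr).
\]
After reversing the three columns, it shows that the last determinant is
$-f^{(\ell,\ell,\ell-\alpha')/(\alpha)}/(3\ell-\alpha-\alpha')!$. Integration over
$t$ now turns \eqref{eq.andreief} into the right-hand side of \eqref{eq.sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.pole}]
(a) The integrand and the measure in \eqref{eq.Phi} are symmetric in
$y_1,y_2,y_3$. So we may multiply by $6$ and keep only the sector
\[
  y_1=y,\qquad y_2=Y-\tfrac12y,\qquad y_3=-Y-\tfrac12y,\qquad Y\ge\tfrac32|y| ,
\]
in which $|y_1|\le\min(y_2,-y_3)$. There both $|z_2|$ and $|z_3|$ lie between two
positive constant multiples of $1+Y$. By \eqref{eq.psi.props} we have
$|\psi(z)|\le C/|z|$ on the line $\Re z=\frac13$. Hence, uniformly in the sector,
\[
  D\;=\;\psi(z_1)(z_3-z_2)-\psi(z_2)(z_3-z_1)+\psi(z_3)(z_2-z_1)
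   \;=\;-2iY\psi(z_1)+O(1).
\]
In particular $|D|\le C(1+Y)/|z_1|$. We can therefore write
\[
  \Phi(s)\;=\;-\frac1{4\pi^2}\int_\R dy\int_{3|y|/2}^\infty
      \frac{G_s(y,Y)}{(1+Y)^{2s+4}}\,dY,
  \qquad |G_s(y,Y)|\le C\,|z_1|^{-s-5},
\]
where $G_s=(1+Y)^{2s+4}D^2(z_1z_2z_3)^{-s-3}$ and $C$ is uniform for bounded $s$.
This proves absolute convergence for $s>-3/2$.

For fixed $y$ we have $G_s(y,Y)\to-4\psi(z_1)^2z_1^{-s-3}$ as $Y\to\infty$,
uniformly for $-3/2\le s\le-1$. The measure $(2s+3)(1+Y)^{-2s-4}\,dY$ on
$(0,\infty)$ has mass $1$, and this mass escapes to infinity as
$s\downarrow-3/2$. By dominated convergence,
\[
  \lim_{s\downarrow-3/2}(2s+3)\,\Phi(s)\;=\;\frac1{\pi^2}\int_\R\psi(z)^2z^{-3/2}\,dy
  \qquad(z=\tfrac13+iy).
\]
By \eqref{eq.psi.props} the integrand is $O(|z|^{1/2})$ at the origin and
$O(|z|^{-7/2})$ at infinity. So we can fold the contour onto the two sides of the
negative real axis, obtaining
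\[
  \int_\R\psi(z)^2z^{-3/2}\,dy
  \;=\;2\sin\frac{3\pi}{2}\int_0^\infty q^{-3/2}\,\psi(-q)^2\,dq .
\]
This is \eqref{eq.residue}.

(b) The argument is a variant of Landau's classical principle for Laplace
transforms of positive measures \cite[Chapter~II, \S5]{Widder41}. Put
$X=1/(z_1z_2z_3)$. By \eqref{eq.halfplane} we have $\Re X>0$ and $|X|\le27$. By (a)
we can write $\Phi(s)=\int X^s\,d\omega$ for a complex measure $\omega$ on $\R^2$
with $\int|X|^s\,d|\omega|<\infty$ for all $s>-3/2$. In particular $\Phi$ is
continuous on $(-3/2,\infty)$.

Let $\ell\ge-1$ be an integer, and suppose that $(\Phi(\ell+n))_{n\ge0}$ is the
moment sequence of a positive measure $\nu$ on $\R$. The moments are $O(27^n)$, so
$\nu$ is supported in $[-27,27]$. Expanding in powers of $u$, we find that
\begin{equation}\label{eq.cauchy}
  \int\frac{d\nu(x)}{1+ux}\;=\;\int\frac{X^\ell\,d\omega}{1+uX}
\end{equation}
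for small $u$. The left-hand side is holomorphic off the real axis. By
\eqref{eq.halfplane}, the right-hand side is holomorphic for $\Re u>-1/27$. The
Stieltjes inversion formula then shows that $\nu$ has no mass on $(-\infty,0)$.
Consequently \eqref{eq.cauchy} holds for all $u>0$. Letting $u\to\infty$, and using
$|1+uX|\ge(1+u|X|)/\sqrt2$, we see that $\nu$ has no mass at $0$ either.

Now let $0<\epsilon<1$ satisfy $\ell-\epsilon>-3/2$. Multiply \eqref{eq.cauchy} by
$u^{\epsilon-1}\sin(\pi\epsilon)/\pi$ and integrate over $u>0$. The same lower
bound on $|1+uX|$ justifies Fubini's theorem, and we obtain
\begin{equation}\label{eq.descent}
  \int x^{-\epsilon}\,d\nu(x)\;=\;\Phi(\ell-\epsilon).
\end{equation}
If $\ell\ge0$, we let $\epsilon\uparrow1$ to get $\int x^{-1}d\nu=\Phi(\ell-1)$.
Then $(\Phi(\ell-1+n))_{n\ge0}$ is the moment sequence of the positive measure
$x^{-1}\nu$. Repeating this step, we reach $\ell=-1$. There \eqref{eq.descent}
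gives $\Phi(-1-\epsilon)\ge0$ for $0<\epsilon<1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm.large}}

(a) If $h=1$, then all comparisons between adjacent letters of $\pi$ agree. So
$\pi$ is monotone and $N_\pi^m(j)=1$.

Let $h=2$, so that $k\ge5$. For a packing $\sigma$, put $a_i=\sigma_{2i-1}$ and
$b_i=\sigma_{2i}$. Call a pair of positions \emph{short} if some translate of it by
an even integer lies in $\{1,\dots,k\}$. Every short pair lies in a window. Since
$\pi$ is $m$-overlapping, the relative order of the two letters depends only on
the translation class of the pair. In particular $a$ and $b$ are monotone. After
complementing $\pi$ if necessary, we may assume that $a$ is increasing.

Suppose that $b$ is decreasing. If $a_1>b_1$, then every $a$ exceeds every $b$. If
$a_1<b_1$, then $a_2<b_2<b_1$, so that $a_i<b_i$ and $a_{i+1}<b_i$ for all $i$.
Looking at the last two positions, we see that every $b$ exceeds every $a$. In
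both cases $N_\pi^m(j)=1$.

Suppose that $b$ is increasing. The differences $i'-i$ for which $(a_i,b_{i'})$ is
a short pair form an interval, and those with $a_i<b_{i'}$ form a final segment of
it. If this segment is nonempty and proper, with least element $\delta$, then
$a_i<b_{i'}$ holds in $\sigma$ exactly when $i'-i\ge\delta$. So again
$N_\pi^m(j)=1$. Otherwise one of the two classes, say $a$, lies entirely below the
other in each window. Deleting the forced letters as in the derivation of
\eqref{eq.chains} leaves two chains of length $j$ subject to $a_n<b_n$. So
$N_\pi^m(j)$ is the $j$th Catalan number. The constant sequence and the Catalan
numbers are both Stieltjes moment sequences.

(b) If $h=3$, then $k\ge7$. We take $\pi=\theta_k$ and apply
Propositions~\ref{prop.integral} and~\ref{prop.pole}.

If $h\ge4$, let $R=\{1,2,3\}$, and let $k_0$ be the number of integers
$1,\dots,k$ that belong to $R$ modulo $h$. Since $k>2h$ we have $k_0\ge7$. Exactly
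$m_0=k_0-3$ of the integers $1,\dots,m$ belong to $R$, and $m_0<m$ because $4$ is
not among them. The largest letter of a packing of $\theta_{k_0}$ is the last term
of the sequence $c$, which lies in the last window. So
Proposition~\ref{prop.padding} gives a pattern $\pi\in\Sym_k$ with
$N_\pi^m=N_{\theta_{k_0}}^{k_0-3}$, and we conclude as before. \qed

\section{Remarks}

1) The order $3$ in Theorem~\ref{thm.small} cannot be lowered for our example. The
matrix $P$, the first two rows of $\mathcal{O}$ and the first two columns of
$\widetilde{\mathcal{O}}$ all have positive $2\times2$ minors. By the Cauchy--Binet
formula, $(N_\rho^5(j))_{j\ge3}$ is therefore log-convex. We do not know whether
every packing sequence is log-convex.

\medskip\noindent
2) The negative sign in \eqref{eq.residue} depends on $\psi(0)=0$, and hence on
$B\ge3$. The pattern $135246$ with overlap $3$ corresponds to $B=2$, and its
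packings are the standard tableaux of a shifted strip with three rows (see
\cite{Sun17} for such shapes). In that case $\psi(z)=1/(1-z)$, the limit in
\eqref{eq.residue} is $3/\pi>0$, and our argument gives no obstruction.

\medskip\noindent
3) Our theorems decide Conjecture~\ref{conj} for every pair $(k,m)$ with $m>k/2$,
and for every pair with $m\ge6$ and $k\ge2m+4$. Apart from $(14,5)$, they say
nothing about the remaining pairs. In particular, the conjecture restricted to
overlaps $m=1$ and $m=2$ is not affected, and it would be interesting to find the
smallest overlap for which it fails.

\end{document}
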